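\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Perfect difference sets]{Perfect difference sets containing almost a
third of a Sidon set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a perfect difference set, each positive integer occurs exactly once as a
difference. We prove that for every infinite Sidon set $\B$ and every
$0<\rho<1/3$ there is a perfect difference set $\A$, almost all of whose
elements belong to $\B$, such that
\[
A(x)\sim\rho B(x).
\]
Earlier theorems of this kind required a dilation of $\B$. We also prove that
no constant larger than $1/3$ is possible in this statement.

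Finally, for every infinite Sidon set we obtain a perfect difference set with
$0\le A(x)-B(x/5)\le 14$ for all $x$.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a torsion-free abelian group is a \emph{Sidon set} if every
solution of $a+b=c+d$ in the set is \emph{trivial}, that is, has
$\{a,b\}=\{c,d\}$. Equivalently, no nonzero difference occurs twice. In a
nontrivial solution no element appears on both sides. A Sidon set
$\A\subseteq\N=\{1,2,\dots\}$ is a \emph{perfect difference set} if
$\N\subseteq\A-\A$. We write $A(x)=|\A\cap[1,x]|$, and similarly for other
sets. An infinite Sidon set $\B\subseteq\N$ satisfies $B(x)\ll\sqrt x$, and the
gaps between its consecutive elements, being distinct, tend to infinity.

Let $\B\subseteq\N$ be a Sidon set and let $\omega(x)\to\infty$ be a positive
function. Cilleruelo and Nathanson~\cite{CN} obtained a perfect difference set
with $A(x)\ge B(x/3)-\omega(x)$. The best result known to us is that of Chen
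and Fang, who obtained
\begin{equation}\label{CF}
|A(x)-B(x/2)|\le\omega(x).
\end{equation}
We quote it from Ma and Wu~\cite[Theorem~C]{MW}, who prove the same estimate
for other prescribed difference functions.

There are two losses in these theorems, the dilation and the unbounded error.
The first can change the order of magnitude, since $B(x/2)/B(x)$ may have lower
limit zero. Our main result removes the dilation.

\begin{theorem}\label{main}
Let $\B\subseteq\N$ be an infinite Sidon set, let $0<\rho<1/3$, and let
$\omega(x)\to\infty$ be a positive function. There is a perfect difference set
$\A\subseteq\N$ such that
\[
|\A\cap\B\cap[1,x]|\sim\rho B(x)
\qquad\text{and}\qquad
|(\A\setminus\B)\cap[1,x]|\le\omega(x)\quad(x\ge1),
\]
and such that $A(x)\sim\rho B(x)$.
\end{theorem}

Thus perfect difference sets and infinite Sidon sets have exactly the same
orders of growth, however irregular these may be.

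It was observed in~\cite{CN} that some Sidon sets lie in no perfect difference
set. One might still hope to retain almost all of $\B$. In fact the proportion
in Theorem~\ref{main} is the best possible.

\begin{theorem}\label{sharp}
There is an infinite Sidon set $\B\subseteq\N$ such that every perfect
difference set $\A\subseteq\N$ satisfies
\[
\liminf_{x\to\infty}\frac{|\A\cap\B\cap[1,x]|}{B(x)}\le\frac13.
\]
\end{theorem}

If a dilation is allowed, we can remove the second loss instead.

\begin{theorem}\label{bounded}
For every infinite Sidon set $\B\subseteq\N$ there is a perfect difference set
$\A\subseteq\N$ such that
\[
B(x/5)\le A(x)\le B(x/5)+14\qquad(x\ge1).
\]
\end{theorem}

We compare these results with \eqref{CF} in the last section.

\section{Proof of Theorem~\ref{main}}

\subsection{Sketch of the proof}
There are two steps.
\begin{itemize}
\item We choose $\C\subseteq\B$ by the rotation argument that
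Erd\H os~\cite{Er} used to find sum-free subsets. Then $\C+\C-\C$ misses many
integers.
\item We supply each missing difference $k$ by inserting a distant pair
$v,v+k$, with $v\in\B$ and $v+k\notin\C+\C-\C$, and removing a few elements
of $\C$.
\end{itemize}
The insertion of distant pairs is the method of~\cite{CN}. Pairs with one
member in the given Sidon set are also used in~\cite[Lemma~2.1]{MW}.

\subsection{Inserting one difference}
Call an integer $v$ \emph{free} for $\C$ if $v=c+c'-c''$ has no solution with
$c,c',c''\in\C\setminus\{v\}$. It is then free for every subset of $\C$.

\begin{lemma}\label{insert}
Let $\C,F\subseteq\N$ be disjoint, with $F$ finite and $\C\cup F$ a Sidon set
in which $k\ge1$ is not a difference. If $v$ is sufficiently large and both $v$
and $v+k$ are free for $\C$, then there is a set
$R\subseteq\C\cap[v/2,\infty)$, containing $\C\cap\{v,v+k\}$, such that
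$|R|\le4(|F|+2)^3$ and $(\C\setminus R)\cup F\cup\{v,v+k\}$ is a Sidon set.
\end{lemma}

\begin{proof}
Put $M=\max(F\cup\{0\})$ and suppose that $v>2(M+k)$. Let $P=\{v,v+k\}$,
$W=F\cup P$ and $m=|W|$. The differences between $P$ and $F$ are distinct and
exceed $M+k$, so $W$ is a Sidon set.

First remove $\C\cap P$ from $\C$. A nontrivial solution in
$(\C\setminus P)\cup W$ has an entry in $P$ and an entry in $\C\setminus P$. By
freeness it does not have three entries in $\C\setminus P$. Writing $c,c'$ for
the entries in $\C\setminus P$ and $w,w',w''$ for those in $W$, we have three
cases.
\begin{enumerate}
\item[(a)] $c=w+w'-w''$. If $w''\in F$, then $c\ge v-M$. Suppose that
$w''\in P$. If $w,w'\in F$ then $c<0$, and if just one of them is in $F$ then
$c\in F\pm k$. Both are impossible, so $w,w'\in P$ and $c\ge v-k$. We remove
$c$.
\item[(b)] $c+c'=w+w'$. The right side is at least $v$ and determines
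$\{c,c'\}$. We remove the larger of $c,c'$.
\item[(c)] $c-c'=w-w'>0$. This difference is not $k$, so $w\in P$ and
$w'\in F$. The right side determines $c$, and $c>v-M$. We remove $c$.
\end{enumerate}
We have removed at most $2+m^3+2m^2\le4m^3$ elements, all at least $v/2$.
\end{proof}

\subsection{The inductive step}

\begin{lemma}\label{complete}
Let $\C\subseteq\N$ be a Sidon set. Suppose that for each $k\ge1$ there are
arbitrarily large $v$ with $v$ and $v+k$ free for $\C$. Then for every positive
function $\omega(x)\to\infty$ there is a perfect difference set $\A$ with
$|(\A\triangle\C)\cap[1,x]|\le\omega(x)$ for all $x\ge1$.
\end{lemma}

\begin{proof}
Starting from $\A_0=\C$, we construct Sidon sets $\A_k$ in which $1,\dots,k$
are differences. Each $\A_k$ is the disjoint union of a set $\C_k\subseteq\C$
and a set $F_k$ of size at most $2k$.

At step $k$ choose an integer $L_k>L_{k-1}$, where $L_0=0$, that exceeds the
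elements representing $1,\dots,k-1$ in $\A_{k-1}$ and satisfies
\[
\omega(x)\ge k\bigl(2+4(2k)^3\bigr)\qquad(x\ge L_k).
\]
If $k$ is already a difference, put $\A_k=\A_{k-1}$. Otherwise apply
Lemma~\ref{insert} to $\C_{k-1}$ and $F_{k-1}$ with $v>2L_k$.

Step $k$ changes at most $2+4(2k)^3$ elements, all greater than $L_k$. Hence
the sets $\A_k$ stabilize on every bounded interval, and their limit $\A$ is a
perfect difference set. There are no changes below $L_1$, and for
$L_k\le x<L_{k+1}$ only the first $k$ steps affect $[1,x]$. This gives the
estimate.
\end{proof}

\subsection{The set $\C$ and the counting function}
By a theorem of Weyl~\cite{We}, for almost every real $\theta$ the sequence
$(\theta b)_{b\in\B}$, taken in increasing order of $b$, is uniformly
distributed modulo $1$. Fix such a $\theta$, write $\|\cdot\|$ for the distance
to the nearest integer, and put
\[
\C=\{b\in\B:\|\theta b-1/2\|<\rho/2\}.
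\]
Then $C(x)\sim\rho B(x)$. For $c,c',c''\in\C$ we have
$\|\theta(c+c'-c'')-1/2\|<3\rho/2$. Therefore every integer $n$ with
$\|\theta n\|<(1-3\rho)/2$ is free for $\C$. Every element of $\B$ is also free
for $\C$, because $\B$ is a Sidon set.

For each $k$, uniform distribution gives infinitely many $v\in\B$ with
$\|\theta(v+k)\|<(1-3\rho)/2$. So Lemma~\ref{complete} applies. Using it with
the function $\min\{\omega(x),1+\sqrt{B(x)}\}$, which is $o(B(x))$, we obtain
Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{sharp}}

\subsection{Sketch of the proof}
A \emph{Schur triple} consists of three distinct elements $x,y,z$ with $x+y=z$.
For a finite set $S$, let $\sigma(S)|S|$ be the largest size of a subset
containing no Schur triple. Eberhard, Green and Manners
\cite[Theorem~1.1 and the paragraph after it]{EGM} proved that for every
$\alpha>1/3$ there is a finite set $\Lambda\subseteq\N$ with
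$\sigma(\Lambda)<\alpha$.

If $u\in\A\setminus\B$, then $\A\cap\B$ contains no solution of $b+b'-b''=u$.
This suggests placing a set $\{u+Ka:a\in\Lambda\}$ inside $\B$, but such a set
need not be a Sidon set. We proceed as follows.
\begin{itemize}
\item We replace $\Lambda$ by a set of vectors with very few linear
dependencies.
\item From tensor products of these vectors we extract a Sidon set in which the
value of $b+b'-b''$ is shared among many independent parameters
$u_1,\dots,u_M$.
\item We use Ramsey's theorem to choose the parameters in $\A\setminus\B$, and
we build $\B$ so as to anticipate every possible choice.
\end{itemize}

\subsection{A container lemma}
A set of vertices of a hypergraph is \emph{independent} if it contains no edge.
We use the following case of the container theorem of Balogh, Morris and
Samotij~\cite[Theorem~2.2]{BMS}; see also Saxton and Thomason~\cite{ST}.

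\emph{For $c,\delta>0$ there is $K$ with the following property. Let $0<p<1$
and $\beta\ge\delta$, and let $H$ be a $3$-uniform hypergraph with $n$ vertices
and $m>0$ edges. Suppose that any $\ell$ vertices lie in at most
$cp^{\ell-1}m/n$ common edges, for $\ell=1,2,3$, and that every set of at least
$\beta n$ vertices contains at least $\delta m$ edges. Then there is a map $f$,
defined on some vertex sets $T$ of size at most $Kpn$, such that
$|f(T)|<\beta n$ and every independent set lies in some $T\cup f(T)$.}

\begin{lemma}\label{cont}
Fix $s\in\N$, $0<\gamma<1$ and $\eps>0$, and let $D$ be sufficiently large.
Suppose that a $3$-uniform hypergraph on a nonempty finite set $X$, and a
family of $s$-element subsets of $X$ called blocks, satisfy:
\begin{enumerate}
\item[(i)] every point lies in exactly $D$ blocks;
\item[(ii)] every edge lies in a block, and no other block contains two of its
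points;
\item[(iii)] every subset of a block with more than $\gamma s$ points contains
an edge.
\end{enumerate}
Then there are at most $\exp(|X|D^{-0.45})$ subsets of $X$, called containers,
each of size at most $(\gamma+\eps)|X|$, such that every independent set lies
in a container.
\end{lemma}

\begin{proof}
Let $n=|X|$. There are $nD/s$ blocks, so the number $m$ of edges satisfies
$nD/s\le m\le nDs^2$. One, two and three points lie in at most $Ds^2$, $s$ and
$1$ common edges respectively. Thus the degree condition holds with $c=s^3$ and
$p=D^{-1/2}$.

Put $\beta=\gamma+\eps/2$. By (i), a set of at least $\beta n$ points has
density greater than $\gamma$ in a proportion at least $\eps/2$ of the blocks.
It therefore contains at least $\delta m$ edges, where $\delta=\eps/(2s^3)$.
The container theorem gives at most $(e/(Kp))^{Kpn}$ sets of size at most
$(\beta+Kp)n$. For large $D$ these satisfy the stated bounds.
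\end{proof}

\subsection{The auxiliary set of vectors}
A \emph{combinatorial line} in $L^n$, where $|L|=3$, is obtained by fixing the
coordinates outside a nonempty set of positions and letting those inside it
take a common value that runs through $L$. The density Hales--Jewett theorem of
Furstenberg and Katznelson~\cite{FK} states that, for $\delta>0$ and
$n\ge n_0(\delta)$, every subset of $L^n$ of density at least $\delta$ contains
such a line.

\begin{lemma}\label{lift}
Let $\Lambda$ be a finite set of positive rationals with
$\sigma(\Lambda)<\alpha<1$. For some $d$ there is a finite set
$S\subseteq\Q^d$ with $\sigma(S)<\alpha$ such that
\begin{enumerate}
\item[(S1)] all first coordinates are positive, and no two elements are
proportional;
\item[(S2)] no two-dimensional subspace contains four elements of $S$.
\end{enumerate}
If $a_1a_2=2a_3a_4$ has no solution in $\Lambda$, then moreover
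\begin{enumerate}
\item[(S3)] no three distinct elements of $S$ are in arithmetic progression.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(\Lambda)$ and choose $\eps>0$ with $\sigma+3\eps<\alpha$.
Let $\mathcal T$ be the set of triples $\tau=(a,b,c)\in\Lambda^3$ with $a<b$
and $a+b=c$. For $n\ge n_0(\eps/|\mathcal T|)$ and large $D$, put
\[
L_\tau=\{0,b/c,1\},\qquad G_0=\prod_{\tau\in\mathcal T}L_\tau^n,\qquad
G=G_0^D,\qquad X=\Lambda\times G.
\]
Identify $(a,g)\in X$ with the vector $a\cdot(1,g)$. A block is obtained by
letting $a$ and one of the $D$ components of $g$ vary, the others being fixed.
An edge is a Schur triple inside a block whose three points have distinct $g$.
Conditions (i) and (ii) of Lemma~\ref{cont} hold.

We verify (iii) with $\gamma=\sigma+\eps$. Let $Y\subseteq\Lambda\times G_0$
have density greater than $\sigma+\eps$. For more than $\eps|G_0|$ values of
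$g$, the fibre $\{a:(a,g)\in Y\}$ has more than $\sigma|\Lambda|$ elements, and
so contains a triple of $\mathcal T$. One triple $\tau=(a,b,c)$ serves for a
set of $g$ of density at least $\eps/|\mathcal T|$. We can fix the coordinates
outside $L_\tau^n$ without lowering this density, and then find a combinatorial
line $g,g',g''$ in this set, with variable coordinates $0,1,b/c$ respectively.
The identity
\[
a\cdot(1,g)+b\cdot(1,g')=c\cdot(1,g'')
\]
gives an edge in $Y$.

Choose $a(g)\in\Lambda$ uniformly and independently for $g\in G$, and put
$S=\{a(g)\cdot(1,g):g\in G\}$. A container has at most $(\sigma+2\eps)|X|$
points. By Hoeffding's inequality, it contains more than $(\sigma+3\eps)|G|$
points of $S$ with probability at most $\exp(-2\eps^2|G|)$. There are at most
$\exp(|\Lambda||G|D^{-0.45})$ containers. So for large $D$ some choice has
$\sigma(S)\le\sigma+3\eps<\alpha$.

Property (S1) holds because each $g$ is used once. Four elements of $S$ in a
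two-dimensional subspace would give four collinear points of $G$. Some
coordinate would then take four values, which is impossible. This proves (S2).

Finally, suppose that $a_1\cdot(1,g_1)+a_2\cdot(1,g_2)=2a_3\cdot(1,g_3)$ with
$g_1\ne g_2$. Then $g_3$ lies strictly between $g_1$ and $g_2$. In a coordinate
where $g_1$ and $g_2$ differ, after interchanging them if necessary, the values
of $g_1,g_2,g_3$ are $0,1,b/c$ for some $b,c\in\Lambda$. Hence $a_2c=2a_3b$.
This proves the last assertion.
\end{proof}

\begin{lemma}\label{vectors}
For $1/3<\alpha<1$ there is a finite set $S$ of rational vectors with
$\sigma(S)<\alpha$ that satisfies {\rm(S1)}, {\rm(S2)} and {\rm(S3)}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lift} to the set of Eberhard, Green and Manners, and call the
result $S_0$. For $v_1,\dots,v_4\in S_0$, the polynomial
\[
(\xi\cdot v_1)(\xi\cdot v_2)-2(\xi\cdot v_3)(\xi\cdot v_4)
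\]
in $\xi$ is nonzero. Otherwise unique factorization and (S1) would give
$\{v_1,v_2\}=\{v_3,v_4\}$, and then $1=2$. Choose a rational $\xi$ near
$(1,0,\dots,0)$ at which none of these polynomials vanishes and the numbers
$\xi\cdot v$, $v\in S_0$, are positive and distinct. These numbers form a set
$\Lambda$ with $\sigma(\Lambda)\le\sigma(S_0)<\alpha$ and no solution of
$a_1a_2=2a_3a_4$. Now apply Lemma~\ref{lift} again.
\end{proof}

\subsection{A Sidon set of tensors}
Let $\mathbf e_1,\dots,\mathbf e_M$ denote the standard basis of $\Q^M$.

\begin{lemma}\label{tensor}
For $1/3<\alpha<1$ there are $r,M$ and a nonempty finite Sidon set
$Z\subseteq\Q^r\times\Q^M$ such that
\begin{enumerate}
\item[(i)] the components $y$ of the points $(y,t)\in Z$ are distinct and have
positive first coordinate;
\item[(ii)] every subset of $Z$ with more than $\alpha|Z|$ points contains
$z,z',z''$ with $z+z'-z''=(0,\mathbf e_j)$ for some $j$.
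\end{enumerate}
\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{vectors}. Put $s=|S|$ and $\sigma=\sigma(S)$, and let
$\lambda(v)$ denote the first coordinate of $v$. For large $D$ let
$M=s(D-1)+1$, and let $X$ be the set of words $w\in S^M$ in which one letter
occurs $D$ times and every other letter occurs $D-1$ times. Define
$z(w)=(y(w),t(w))$ by
\[
y(w)=w_1\otimes\dots\otimes w_M,\qquad
t_j(w)=\frac{\prod_{i\ne j}\lambda(w_i)}{\prod_{v\in S}\lambda(v)^{D-1}}
\quad(1\le j\le M).
\]
By (S1), different words of the same length have nonproportional tensor
products. So (i) holds for every subset of $z(X)$.

To form a block, choose a position $j$, fill the other positions using each
letter $D-1$ times, and let $w_j$ vary. Each word lies in exactly $D$ blocks,
and two blocks share at most one word. Three words $w,w',w''$ of this block
form an edge if they are distinct and $w_j+w'_j=w''_j$. On the block we have
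$t_j=1$, while $y$ and all $t_i$ with $i\ne j$ are linear in $w_j$. Thus an
edge satisfies
\begin{equation}\label{edge}
z(w)+z(w')-z(w'')=(0,\mathbf e_j).
\end{equation}
The hypotheses of Lemma~\ref{cont} hold with $\gamma=\sigma$.

We claim that in a nontrivial solution of
\begin{equation}\label{quad}
z(w^1)+z(w^2)=z(w^3)+z(w^4)
\end{equation}
the four words agree outside a single position. Suppose instead that they
disagree at a position $i$ and also somewhere else. Put $v_h=w^h_i$,
$T_h=\bigotimes_{j\ne i}w^h_j$ and $(\eta_1,\dots,\eta_4)=(1,1,-1,-1)$. Then
\begin{equation}\label{rank}
\sum_{h=1}^4\eta_h\,v_h\otimes T_h=0.
\end{equation}
By Sylvester's rank inequality, the spans of the $v_h$ and of the $T_h$ have
dimensions with sum at most $4$. The $T_h$ are not all proportional, so the
$v_h$ lie in a two-dimensional subspace. By (S2), two of them have a common
value $v$. Let $a,b$ be the other two indices.

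By (S1) there is a linear functional $\phi$ vanishing at $v$ and at no other
element of $S$. Applying it to the first factor in \eqref{rank} gives
\[
\eta_a\phi(v_a)T_a+\eta_b\phi(v_b)T_b=0.
\]
At least one of $v_a,v_b$ differs from $v$. Hence both do, and $T_a,T_b$ are
proportional. So $w^a$ and $w^b$ agree outside $i$, and $t_i(w^a)=t_i(w^b)>0$.
Applying $\lambda$ in all positions other than $i$ in \eqref{rank}, and reading
the coordinate $t_i$ in \eqref{quad}, we get
\[
\sum_h\eta_ht_i(w^h)v_h=0,\qquad \sum_h\eta_ht_i(w^h)=0.
\]
It follows that $\eta_a(v_a-v)+\eta_b(v_b-v)=0$. If $\eta_a=\eta_b$, this
contradicts (S3). Otherwise $w^a=w^b$ occurs on both sides of \eqref{quad}, and
the solution is trivial. This proves the claim.

At the single position where the words disagree we have $v_1+v_2=v_3+v_4$. By
(S3) the four words are therefore distinct. Also, \eqref{quad} has at most
$|X|Ms^3$ nontrivial solutions.

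Choose $\eps>0$ with $\sigma+2\eps<\alpha(1-2\eps)$. Keep each word
independently with probability $q=D^{-2/5}$, and put $N=q|X|\ge D^{3/5}$. Each
of the following has probability tending to $1$ as $D\to\infty$.
\begin{itemize}
\item At least $(1-\eps)N$ words are kept.
\item Every container has at most $(\sigma+2\eps)N$ kept words. Indeed, by
Chernoff's inequality one container fails with probability at most
$\exp(-c(\eps)N)$, where $c(\eps)>0$, and there are at most $\exp(ND^{-0.05})$
containers.
\item At most $\eps N$ nontrivial solutions of \eqref{quad} survive. Indeed,
their expected number is at most $NMs^3q^3\le s^4ND^{-1/5}$.
\end{itemize}
Fix such an outcome, delete one word from each surviving solution, and let $Z$
be the image of what remains. It is a Sidon set with $|Z|\ge(1-2\eps)N$. A
subset with no edge has at most $(\sigma+2\eps)N<\alpha|Z|$ points. Now (ii)
follows from \eqref{edge}.
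\end{proof}

\subsection{Passing to the integers}
Let $F,U\subseteq\N$ be finite, with $F$ nonempty. A finite set $G$ of integers
greater than $\max F$ is a \emph{$(U,\alpha,n)$-extension} of $F$ if
\begin{enumerate}
\item[(E1)] $F\cup G$ is a Sidon set and $|G|\ge n|F|$;
\item[(E2)] each element of $G$ is at distance greater than $2\max F$ from all
other elements of $F\cup G$;
\item[(E3)] every subset of $G$ with more than $\alpha|G|$ elements contains
$b,b',b''$ with $b+b'-b''\in U$.
\end{enumerate}

\begin{lemma}\label{extension}
Let $\B\subseteq\N$ be a Sidon set, let $W\subseteq\N\setminus\B$ be infinite,
and let $1/3<\alpha<1$. There is a finite set $U\subseteq W$ such that every
nonempty finite $F\subseteq\B$ has a $(U,\alpha,n)$-extension for every
$n\ge1$.
\end{lemma}

\begin{proof}
Take $Z$ from Lemma~\ref{tensor}. To $z=(y,t)\in Z$ attach the linear form
\[
\ell_z(u)=u_0+\sum_{j=1}^Mt_j(u_j-u_0),\qquad u=(u_0,\dots,u_M).
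\]
We choose $u_0<\dots<u_M$ in $W$ such that, for all points of $Z$,
\begin{enumerate}
\item[(a)] $\ell_z(u)$ is an integer;
\item[(b)] $(\ell_{z_1}+\ell_{z_2}-\ell_{z_3})(u)\notin\B$;
\item[(c)] $\ell_{z_1}+\ell_{z_2}-\ell_{z_3}-\ell_{z_4}$ vanishes at $u$ only
if it vanishes identically.
\end{enumerate}
For (a), pass to an infinite subset of $W$ lying in one residue class modulo a
common denominator of all the $t_j$.

Next let $\ell$ be one of the finitely many forms in (b). Its coefficients have
sum $1$. If only one is nonzero, then $\ell(u)$ is some $u_j\notin\B$.
Otherwise, by Ramsey's theorem, pass to an infinite subset on which
$\ell(u)\in\B$ holds for all increasing tuples or for none. In the first case,
let two variables with nonzero coefficients take two values each,
independently. This gives $x,x+h,x+h',x+h+h'\in\B$ with $h,h'\ne0$, which is
impossible in a Sidon set. After treating every form we have (b) for all
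increasing tuples. Finally (c) holds if the ratios $u_{j+1}/u_j$ are large
enough. Put $U=\{u_1,\dots,u_M\}$.

Given $F$ and $n$, replace $Z$ by the union of $n|F|$ copies of itself, whose
components $y$ lie in different summands of $(\Q^r)^{n|F|}$. The forms $\ell_z$
are unchanged, the $y$ are distinct, and Lemma~\ref{tensor}(ii) still holds, by
averaging. The union is a Sidon set. Indeed, by positivity the same copies
occur on the two sides of a solution, and if two copies occur then the
components $y$ agree in pairs.

Choose a rational linear functional $\pi$ that is positive on every $y$ and
vanishes on no nonzero vector $y_1+y_2-y_3-y_4$, where each $y_h$ is $0$ or the
component of a point of $Z$. Scale it so that all $\pi(y)$ are integers. For a
large integer $K$ put
\[
G=\{K\pi(y)+\ell_z(u):z=(y,t)\in Z\}.
\]
Then $|G|=|Z|\ge n|F|$, $\min G>\max F$, and (E2) holds. If
$z+z'-z''=(0,\mathbf e_j)$, the corresponding integers satisfy $b+b'-b''=u_j$.
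This gives (E3).

Assign the component $y=0$ to the elements of $F$. As $K$ is large, a solution
of $a_1+a_2=a_3+a_4$ in $F\cup G$ forces $y_1+y_2=y_3+y_4$. We distinguish the
number of entries in $F$. If there are none, then (c) gives $z_1+z_2=z_3+z_4$,
so the solution is trivial. Exactly one is excluded by (b). If there are two,
they are on opposite sides and the other entries have the same $y$, so the
solution is trivial. Exactly three is excluded because $y\ne0$ on $G$. If there
are four, the solution is trivial because $F\subseteq\B$. This proves (E1).
\end{proof}

\subsection{Construction of the Sidon set $\B$}
Let $(U_n,\alpha_n)_{n\ge1}$ run through all pairs consisting of a finite
subset of $\N$ and a rational number in $(1/3,1)$, each pair occurring
infinitely often. Put $\B_0=\{1\}$. If $\B_{n-1}$ has a
$(U_n,\alpha_n,n)$-extension, choose one, $G_n$, put $\B_n=\B_{n-1}\cup G_n$,
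and call $n$ \emph{successful}. Otherwise put $\B_n=\B_{n-1}$.

The union $\B$ of the $\B_n$ is a Sidon set. Lemma~\ref{extension}, applied to
this set with $W=\N\setminus\B$, shows that infinitely many $n$ are successful.
So $\B$ is infinite.

Let $\A$ be a perfect difference set. We first show that $W=\A\setminus\B$ is
infinite. If $n$ is successful and $L=\max\B_{n-1}$, then (E2), at this and all
later steps, shows that $\B-\B$ misses $(L,2L]$. Each of the $L$ integers in
this interval is thus represented in $\A$ by a pair meeting $W$. If $W$ were
finite, there would be at most $|W|\,A(2L+O(1))=O(\sqrt L)$ such pairs. This is
impossible for large $L$.

Now fix a rational $\alpha\in(1/3,1)$ and take $U\subseteq W$ from
Lemma~\ref{extension}. Every $n$ with $(U_n,\alpha_n)=(U,\alpha)$ is
successful. For such $n$ we have $|\A\cap G_n|\le\alpha|G_n|$. Otherwise (E3)
gives a solution $b+b'=b''+u$ in $\A$, which is nontrivial since $u\notin\B$.
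At $x=\max G_n$ we obtain
\[
\frac{|\A\cap\B\cap[1,x]|}{B(x)}
\le\frac{|\B_{n-1}|+\alpha|G_n|}{|G_n|}\le\alpha+\frac1n.
\]
Letting $n\to\infty$ and then $\alpha\to1/3$ proves Theorem~\ref{sharp}.\qed

\section{Proof of Theorem~\ref{bounded}}

We give each $b\in\B$ two possible positions, so that most conflicts can be
settled without removing anything.

A \emph{frame} consists of a finite set $W\subseteq\N$ containing no two
consecutive integers, and sets $I_b\subseteq\{5b-2,5b-1\}\setminus W$ for
$b\in\B$, all but finitely many of size $2$, such that every selection is a
Sidon set. Here a \emph{selection} consists of $W$ and one element $x_b$ from
each nonempty $I_b$. To \emph{fix} $b$ is to shrink $I_b$ to one element, and
to \emph{discard} $b$ is to make $I_b$ empty. Both operations preserve frames.
Note that $x_b+x_{b'}$ determines $b+b'$, and $x_b-x_{b'}$ determines $b-b'$.

\begin{lemma}\label{frame}
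Let a frame and a number $L$ be given.
\begin{enumerate}
\item[(i)] We can obtain a new frame by adding one integer to $W$ and fixing
finitely many elements.
\item[(ii)] If $k\ge2$ is a difference in no selection, we can obtain a new
frame by adding to $W$ two integers with difference $k$, discarding at most ten
elements, and fixing finitely many.
\end{enumerate}
In both cases all the numbers added, discarded or fixed can be taken greater
than $L$.
\end{lemma}

\begin{proof}
In case (i) put $P=\{5v+1\}$, where $v$ is a large integer chosen below. In
case (ii) take a large $v\in\B$, discard it, and put
\[
P=\{5v-r,\ 5v-r+k\},\qquad 0\le r\le4,\quad r\equiv k-1\pmod 5.
\]
Then $W\cup P$ is a Sidon set, has no two consecutive integers, and meets no
$I_b$. So a nontrivial solution in the union of $P$ and a selection has an
entry in $P$ and an entry $x_b$.

It cannot have three entries $x_b$. Indeed, $x_a+x_b-x_c=5(a+b-c)-h$ with
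$0\le h\le3$. This is not $1$ modulo $5$. In case (ii) it equals $5v-r$ only if
$v=a+b-c$, which forces $v\in\{a,b\}$, although $v$ was discarded. Since also
$k$ is a difference in no selection in case (ii), only the following equations
remain:
\begin{enumerate}
\item[(a)] $x_b=w+w'-w''$ with $w,w',w''\in W\cup P$, where $b$ is within $K$
of $v$ or $2v$;
\item[(b)] $x_b+x_{b'}\in P+P$;
\item[(c)] $x_b\pm x_{b'}\in P\pm W$ with matching signs, where $b\ge b'$ and
$|b\pm b'-v|\le K$.
\end{enumerate}
Here $K$ is independent of $v$. In (a) the other possibilities give $x_b<0$ or
$x_b\in W\pm k$, as in Lemma~\ref{insert}.

Choose $K'\ge\max(K,L)$, independent of $v$, such that the elements $b>K'$ of
$\B$ are more than $2K$ apart and have $|I_b|=2$ in the given frame. We arrange
that (b) has no solution and that
\begin{equation}\label{far}
\text{no undiscarded $b$ is within $2K'$ of $v/2$, $v$ or $2v$.}
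\end{equation}
In case (i), equation (b) requires $2v+1\in\B+\B$. Hence at most
$B(3x)^2+O(\sqrt x)$ integers $v\le x$ are unsuitable. Erd\H os proved that
$\liminf B(x)/\sqrt x=0$ for every Sidon set (see~\cite{St}), so there are
arbitrarily large suitable $v$. In case (ii), the gaps of $\B$ tend to
infinity, so for large $v$ condition \eqref{far} costs at most three discards,
including $v$. Each of the three elements of $P+P$ determines at most one pair
in (b), and we discard its larger member.

Now (a) has no solution either. Form a finite graph by joining the undiscarded
$b,b'$ for which (c) holds in some selection. By \eqref{far}, each edge has
$b>b'>K'$. Its sign is minus if $b>v$ and plus if $b<v$, and $b'$ is within $K$
of $|b-v|$. Consequently every vertex has at most one smaller neighbour, and
only one sign occurs for that edge.

Once $x_{b'}$ is chosen, the two choices of $x_b$ give consecutive values of
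$x_b\pm x_{b'}$. Both are forbidden only if they form a pair of consecutive
integers in $P\pm W$. Since $W$ has no consecutive integers, there is no such
pair in case (i). In case (ii) such a pair comes from the two elements of $P$
and two elements of $W$ with difference $k-1$ or $k+1$. There are thus at most
two pairs for each sign, and each determines at most one edge. We discard the
larger ends of these edges, making at most ten discards in all.

Finally we fix the remaining vertices in increasing order, each time avoiding
(c) with the smaller neighbour, if there is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Let $b_1=\min\B$. Begin with $W=\{5b_1-1\}$, $I_{b_1}=\{5b_1-2\}$, and
$|I_b|=2$ for all other $b$. Give both $5b_1-1$ and $5b_1-2$ the index $b_1$.
In a solution within a selection, the indices on the two sides agree in pairs,
because $\B$ is a Sidon set. A nontrivial solution would therefore lie in
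$\{5b_1-2,5b_1-1\}$, which is impossible. So we have a frame, and $1$ is a
difference in every selection.

Consider $k=2,3,\dots$ in turn. If $k$ is a difference in some selection, fix
the elements needed to retain it. Otherwise perform a \emph{round}: apply
Lemma~\ref{frame}(i) ten times, apply Lemma~\ref{frame}(ii) once, and then
discard further elements until the round has discarded exactly twelve. Carry
out each operation of the round beyond the current $\max W$, and beyond $5b$
for every $b$ already fixed or discarded.

Let $\A$ be a selection from the limiting sets $W$ and $I_b$. Each finite
subset of $\A$ lies in a selection of one of the frames, and each $k$ keeps its
representation. So $\A$ is a perfect difference set.

Let $E$ be the set of discarded elements. Then $A(x)-B(x/5)$ exceeds
$W(x)-E(x/5)$ by $0$ or $1$. The initial element of $W$ contributes $0$ or $1$
to $W(x)-E(x/5)$. The rounds occupy successive intervals. A round lying
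entirely on one side of $x$ contributes $0$, and the remaining round, if any,
contributes between $0$ and $12$. Hence $0\le A(x)-B(x/5)\le14$.
\end{proof}

\section{Remarks and open problems}

\subsection{Comparison of the counting functions}
If $F,S\subseteq\N$ are nonempty finite Sidon sets and $K>\max F$, then
$F\cup\{t+Ks:s\in S\}$ is a Sidon set for all large $t$. Iterating with rapidly
growing $|S|$ and $t$ gives a Sidon set with $\liminf B(x/2)/B(x)=0$. For such
sets \eqref{CF} does not yield $A(x)\gg B(x)$, while Theorem~\ref{main} does.
On the other hand, if $B(x)\sim cx^\beta$ with $0<\beta<1/2$, the main term in
\eqref{CF} is larger by a constant factor than those in Theorems~\ref{main}
and~\ref{bounded}.

Theorem~\ref{sharp} concerns the common elements of $\A$ and $\B$. It does not
decide the following question, but it shows that deleting and adding $o(B(x))$
elements cannot give a positive answer in general.

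\begin{problem}
Is there, for every infinite Sidon set $\B$, a perfect difference set with
$A(x)\sim B(x)$?
\end{problem}

\subsection{The constants}
Theorems~\ref{main} and~\ref{sharp} leave a single value of $\rho$ undecided.
We do not claim that the dilation in Theorem~\ref{bounded} is optimal.

\begin{problem}
Does Theorem~\ref{main} hold for $\rho=1/3$? Can $\omega(x)$ be replaced by a
constant in \eqref{CF} when $\B$ is infinite?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in
hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{CN} J. Cilleruelo and M. B. Nathanson, \emph{Perfect difference sets
constructed from Sidon sets}, Combinatorica \textbf{28} (2008), 401--414.

\bibitem{EGM} S. Eberhard, B. Green and F. Manners, \emph{Sets of integers with
no large sum-free subset}, Ann. of Math. (2) \textbf{180} (2014), 621--652.

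\bibitem{Er} P. Erd\H os, \emph{Extremal problems in number theory}, Proc.
Sympos. Pure Math., vol.~VIII, Amer. Math. Soc., 1965, 181--189.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{A density version of the
Hales--Jewett theorem}, J. Anal. Math. \textbf{57} (1991), 64--119.

\bibitem{MW} W.-X. Ma and B.-L. Wu, \emph{Dense sets with prescribed difference
representation functions}, arXiv:2610.27786 (2026).

\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent.
Math. \textbf{201} (2015), 925--992.

\bibitem{St} A. St\"ohr, \emph{Gel\"oste und ungel\"oste Fragen \"uber Basen der
nat\"urlichen Zahlenreihe. II}, J. Reine Angew. Math. \textbf{194} (1955),
111--140.

\bibitem{We} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins},
Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
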